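# Spin-glass order forces chiral correlations in the three-dimensional XY spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous relations between spins and chiralities in the nearest-neighbor XY spin glass with Gaussian couplings, valid at every positive temperature. Spin-glass order implies chiral-glass order unless the frozen spins lie along a single axis, in which case there is uniform nematic order. This exception is impossible once the spin overlap exceeds a temperature-independent constant smaller than one. Without exception, the chiral point-to-set correlation length is at least half that of the spins. In these senses $T_{SG}\le T_{CG}$. The opposite inequality, and the existence of a transition, remain open.

## I. Introduction

Our knowledge of spin-glass transitions in three dimensions comes almost entirely from simulations. Even for Ising spins, a transition has not been proved to exist [1]. The XY spin glass raises a further question, because it can break both rotation and reflection symmetry. Villain [2] identified the variable associated with reflections, the chirality. Kawamura and Tanemura [3] proposed that it orders separately from the spins, at a temperature $T_{CG}$ above the spin-glass temperature $T_{SG}$.

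Lee and Young [4] found evidence for a single transition. Pixley and Young [5] extended their work to linear size $L=24$. They found very similar, nearly marginal behavior for spins and chiralities, and concluded that the lower critical dimension is close to three.

The largest equilibrium study known to us, by Obuchi and Kawamura [6], reached $L=40$ and favored decoupling, with $T_{CG}=0.313^{+0.013}_{-0.018}$ and $T_{SG}=0.275^{+0.013}_{-0.052}$. However, the crossings of their chiral correlation length extrapolated to a very small or negative $T_{CG}$, and they set these data aside. Taken literally, that extrapolation would put the chiral transition *below* the spin transition.

It is usually assumed that this cannot happen, since a frozen spin structure should have a frozen handedness. We know of no proof, and the argument has real gaps. When the frozen moments are small they do not determine the average of a product of neighboring spins, and the four terms in the chirality of a plaquette could cancel. A collinear state need have no chiral order at all. Such states occur with biquadratic interactions [7], and nematic order appears in an approximate renormalization-group treatment of the Heisenberg spin glass [8].

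Here we prove two results for the model simulated in Refs. [4–6], with no extrapolation in size. Theorem 1 concerns the usual overlaps and shows that collinearity is the *only* way to have spin-glass order without chiral-glass order. Theorem 2 compares point-to-set correlations. It needs no assumption about the phase, so it also covers the line of critical points contemplated in Ref. [5].

Several tools are borrowed. Varying finitely many couplings inside a large system is a familiar device, used for example by Aizenman and Wehr [9]. Local Ward identities were used to bound correlations in ferromagnets by Aizenman and Simon [10]. Point-to-set lengths come from the theory of glasses [11,12].

Section II defines the order parameters and shows that the plaquette chirality controls chiralities of longer range. Section III treats long-range order, Sec. IV treats correlation lengths, and Sec. V compares the results with the simulations.

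## II. Model and analysis

The Hamiltonian is

$$
\mathcal H=-\sum_{\langle i,j\rangle}J_{ij}\,\mathbf S_i\cdot\mathbf S_j,\qquad \mathbf S_i=(\cos\theta_i,\sin\theta_i), \tag{1}
$$

on a periodic hypercubic lattice of $N=L^d$ sites. We have $d=3$ in mind, but the proofs hold for all $d\ge2$. The couplings are independent with standard Gaussian law $\gamma$, and $\beta=1/T$ is finite. Thermal and disorder averages are written $\langle\cdots\rangle$ and $[\cdots]$.

For an oriented bond $b=(i,j)$ let $c_b=\cos(\theta_i-\theta_j)$ and $s_b=\sin(\theta_i-\theta_j)$. As in Refs. [4–6], the chirality is

$$
\kappa_i=\frac1{2\sqrt2}\sum_{b}\operatorname{sgn}(J_b)\,s_b , \tag{2}
$$

where the sum runs around the plaquette with corner $i$ in a fixed coordinate plane. The susceptibilities are

$$
\chi_{SG}=\sum_j[\langle\mathbf S_0\cdot\mathbf S_j\rangle^2],\qquad \chi_{CG}=\sum_j[\langle\kappa_0\kappa_j\rangle^2].
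$$

Let $\operatorname{av}$ denote the average of all site indices over a cube $B$. Two replicas with the same couplings have a $2\times2$ spin overlap and a scalar chiral overlap,

$$
q_B=\operatorname{av}\,\mathbf S_i^{(1)}\mathbf S_i^{(2)\mathsf T},\qquad q_{c,B}=\operatorname{av}\,\kappa_i^{(1)}\kappa_i^{(2)} . \tag{3}
$$

Fix any sequence $L\to\infty$ along which the joint law of the couplings and three replicas converges in every finite region. Such sequences exist by compactness. The limit law is translation invariant, so by the mean ergodic theorem $q_B$ and $q_{c,B}$ converge in mean square, as $B$ grows, to random variables $q$ and $q_c$. We write "Lim" for $L\to\infty$ followed by $B\uparrow\mathbb Z^d$, and $\|X\|^2=\operatorname{tr}XX^{\mathsf T}$. The order parameters are

$$
Q_{SG}=\operatorname{Lim}\,[\langle\|q_B\|^2\rangle],\qquad Q_{CG}=\operatorname{Lim}\,[\langle q_{c,B}^2\rangle]. \tag{4}
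$$

The overlap of the whole lattice is the average of the translates of $q_B$, so convexity gives $Q_{SG}\ge\limsup\chi_{SG}/N$. Also $\chi_{CG}\ge|B|\,[\langle q_{c,B}^2\rangle]$, because the terms of $\chi_{CG}$ are nonnegative. Hence $Q_{CG}>0$ implies $\chi_{CG}\to\infty$.

To measure collinearity, put $G_{ij}=\langle\mathbf S_i\cdot\mathbf S_j\rangle$ and average $q_Bq_B^{\mathsf T}$ over the second replica only. This gives the positive semidefinite matrix

$$
M_B=\operatorname{av}\,G_{ij}\,\mathbf S_i\mathbf S_j^{\mathsf T}. \tag{5}
$$

Its determinant vanishes exactly when a single spin axis of the first replica carries all of its overlap with other replicas. Its traceless part is described by

$$
n_B=\operatorname{av}\,G_{ij}\,e^{\mathrm i(\theta_i+\theta_j)},\qquad |n_B|^2=(\operatorname{tr}M_B)^2-4\det M_B . \tag{6}
$$

This quantity is gauge invariant and is multiplied by $e^{2\mathrm i\phi}$ when the spins are rotated by $\phi$. It is therefore a uniform nematic order parameter. We define

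$$
\Delta=\operatorname{Lim}\,[\langle\det M_B\rangle],\qquad Q_N^2=\operatorname{Lim}\,[\langle|n_B|^2\rangle]. \tag{7}
$$

These limits exist because both averages are expectations of polynomials in the overlaps of three replicas.

For orientation, consider a single pure state with moments $\mathbf m_i$, together with its $O(2)$ images. Then $M_B$ tends, up to a rotation, to the square of the spatial average of $\mathbf m_i\mathbf m_i^{\mathsf T}$. Thus $Q_N=0$ if the moments point equally in all directions, and $\Delta=0$ only if they are parallel or antiparallel.

We need two lemmas. The first says that the bond cosines fix the handedness of any pair of spins relative to that of one bond.

**Lemma 1.** *Let $B$ be a cube of side at least two, $b$ a bond in it, and $u,v\in B$. There is a bounded Borel function $g$ of the cosines $c=(c_f)$ of the bonds in $B$ such that, for almost every spin configuration,*

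$$
\sin(\theta_u-\theta_v)=\operatorname{sgn}(s_b)\,g(c).
$$

*Proof.* The angle difference across a bond $f$ is $\sigma_f\arccos c_f$, with $\sigma_f=\operatorname{sgn}s_f$. Call a choice of signs admissible if the resulting differences sum to zero modulo $2\pi$ around every plaquette.

Suppose $\sigma'$ is admissible and $\sigma'_f\sigma_f$ is not constant around some plaquette. Then the four angles there obey a nontrivial integer linear relation modulo $2\pi$, which happens only on a null set. The plaquettes of $B$ are connected through shared bonds, so off a null set $\sigma'=\pm\sigma$.

Exactly one admissible choice therefore has $\sigma'_b=1$. It is a Borel function of $c$, since there are finitely many choices to test. Summing its angle differences along a path between $u$ and $v$ gives $\sigma_b(\theta_u-\theta_v)$ modulo $2\pi$. ∎

The second lemma rules out cancellations in Eq. (2). The idea is that $\kappa$ jumps when a coupling changes sign, whereas the Boltzmann weight is analytic.

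**Lemma 2.** *Fix $\beta$, a cube $B$ containing the plaquette of $\kappa_0$, and sites $u,v\in B$. Put $A=\sin(\theta_u-\theta_v)$. For every $\epsilon>0$ there is a $\delta>0$ such that*

$$
[\langle\kappa_0F\rangle^2]<\delta\quad\Longrightarrow\quad[\langle AF\rangle^2]<\epsilon . \tag{8}
$$

*This holds for all $L$ larger than the side of $B$, and all observables $|F|\le2$ that do not depend on the couplings inside $B$.*

*Proof.* Suppose not. Then there are sizes $L_n$ and observables $F_n$ with $[\langle\kappa_0F_n\rangle^2]\to0$ and $[\langle AF_n\rangle^2]\ge\epsilon$.

Let $t=(t_f)$ be the couplings inside $B$, put $|t|=\sum_f|t_f|$, and let $\langle\cdots\rangle_0$ be the thermal average at $t=0$. Then

$$
\langle OF_n\rangle=\frac{\langle Oe^{\beta t\cdot c}F_n\rangle_0}{\langle e^{\beta t\cdot c}\rangle_0},\qquad e^{-\beta|t|}\le\langle e^{\beta t\cdot c}\rangle_0\le e^{\beta|t|}. \tag{9}
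$$

For a function $O$ of the spins in $B$, define the seminorm $\|O\|_n=[\langle OF_n\rangle_0^2]^{1/2}$. At $t=0$ these spins have density at most $\exp(2\beta\sum_{\partial B}|J|)$ relative to the uniform measure, where the sum is over bonds leaving $B$. Hence $\|O\|_n\le K\|O\|_{L^2}$, with $K$ independent of $n$.

Let $\kappa^\sigma$ be Eq. (2) with the four signs replaced by fixed values $\sigma$. By Eq. (9),

$$
\int d\gamma(t)\,e^{-2\beta|t|}\,\big\|\kappa^{\operatorname{sgn}t}e^{\beta t\cdot c}\big\|_n^2\to0 .
$$

Pass to a subsequence along which the integrand tends to zero for almost every $t$. Let $V$ be the set of $O\in L^2$ with $\|O\|_n\to0$. By the uniform bound, $V$ is a closed linear subspace.

If $\varphi$ is orthogonal to $V$, the function $t\mapsto\int\varphi\,\kappa^\sigma e^{\beta t\cdot c}\,d\theta$ is analytic and vanishes almost everywhere on an open orthant. It therefore vanishes identically, so $\kappa^\sigma e^{\beta t\cdot c}\in V$ for *every* $\sigma$ and $t$. Subtracting two sign patterns that differ on one bond $b$ gives $s_be^{\beta t\cdot c}\in V$.

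By the Stone–Weierstrass theorem the exponentials span a dense set of continuous functions of $c$. Continuous functions are in turn dense in $L^2$ of the law of $c$. Thus $s_bh(c)\in V$ for every bounded Borel function $h$.

With $g$ from Lemma 1, take $h=g\,e^{\beta t\cdot c}(1-c_b^2)^{-1/2}$ where $1-c_b^2>\eta$, and $h=0$ elsewhere. Letting $\eta\to0$ shows that $Ae^{\beta t\cdot c}\in V$ for every $t$. Finally, Eq. (9) and dominated convergence give

$$
[\langle AF_n\rangle^2]\le\int d\gamma(t)\,e^{2\beta|t|}\,\big\|Ae^{\beta t\cdot c}\big\|_n^2\to0,
$$

a contradiction. ∎

## III. Results

Let $q_-$ be the spatial average of $\exp\mathrm i(\theta_j^{(1)}-\theta_j^{(2)})$ in the limit law. Its modulus equals one when the replicas agree up to a rotation.

**Theorem 1.** *Let $d\ge2$ and $T>0$, and suppose that $Q_{CG}=0$. Then:*

*(a) $\det q=0$ with probability one;*

*(b) $\Delta=0$, and consequently $Q_N\ge Q_{SG}$;*

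*(c) $|q_-|\le q_*$ with probability one, where $q_*<1$ depends only on $d$.*

In particular, a spin-glass phase has chiral-glass order and a divergent $\chi_{CG}$ whenever $Q_N<Q_{SG}$, however weak the spin-glass order may be.

*Proof of (a).* Fix sites $u,v$, and let $A_i=\sin(\theta_{u+i}-\theta_{v+i})$. Apply Lemma 2 at site $i$ with $F=\kappa_j$, and then at site $j$ with $F=A_i$. Since $|A_i|\le1$, for each $\epsilon>0$ there is a $\delta>0$ with

$$
[\langle A_iA_j\rangle^2]\le\epsilon+\delta^{-1}[\langle\kappa_i\kappa_j\rangle^2] \tag{10}
$$

whenever the distance between $i$ and $j$ exceeds a constant depending on $u$ and $v$. Average Eq. (10) over $i,j$ in a cube, take Lim, and let $\epsilon\to0$. As $Q_{CG}=0$, the spatial average of $A_i^{(1)}A_i^{(2)}$ vanishes in the limit law.

For two-component vectors, the Cauchy–Binet formula reads

$$
\det\sum_aw_a\mathbf x_a\mathbf y_a^{\mathsf T}=\tfrac12\sum_{a,a'}w_aw_{a'}\,(\mathbf x_a\times\mathbf x_{a'})(\mathbf y_a\times\mathbf y_{a'}). \tag{11}
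$$

Applied to Eq. (3), it gives

$$
\det q_B=\tfrac12\operatorname{av}\,\sin\!\big(\theta_u^{(1)}-\theta_v^{(1)}\big)\sin\!\big(\theta_u^{(2)}-\theta_v^{(2)}\big). \tag{12}
$$

For fixed $B$ this is a finite sum of terms of the kind just considered. Hence the spatial average over $i$ of $\det q_{B+i}$ vanishes.

On the other hand, $q$ is translation invariant, so the mean-square distance between $\det q_{B+i}$ and $\det q$ does not depend on $i$. By the triangle inequality, the root-mean-square value of $\det q$ is at most this distance. The distance tends to zero as $B$ grows, so $\det q=0$.

*Proof of (b).* Put $K_{ik,jl}=\langle\sin(\theta_i-\theta_k)\sin(\theta_j-\theta_l)\rangle$. Equations (11) and (12) give

$$
\langle\det M_B\rangle=\tfrac12\operatorname{av}\,G_{ij}G_{kl}K_{ik,jl},\qquad \operatorname{av}K_{ik,jl}^2=4\langle(\det q_B)^2\rangle .
$$

Moreover $\operatorname{av}G_{ij}^2=\langle\operatorname{tr}M_B\rangle=\langle\|q_B\|^2\rangle\le1$. The Cauchy–Schwarz inequality now yields, for every sample and every $B$,

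$$
\langle\det M_B\rangle\le\langle\|q_B\|^2\rangle\,\langle(\det q_B)^2\rangle^{1/2}. \tag{13}
$$

By part (a), $\Delta=0$. Equation (6) and Jensen's inequality then give

$$
Q_N^2=\operatorname{Lim}[\langle(\operatorname{tr}M_B)^2\rangle]\ge Q_{SG}^2 .
$$

*Proof of (c).* By part (a), $q=\lambda\,\mathbf e_1\mathbf e_2^{\mathsf T}$ with unit vectors $\mathbf e_1,\mathbf e_2$ and $\lambda\ge0$. Direct substitution gives $|q_-|=\lambda$. Since $\lambda$ is the spatial average of $(\mathbf e_1\cdot\mathbf S_i^{(1)})(\mathbf e_2\cdot\mathbf S_i^{(2)})$,

$$
|q_-|\le(f_1f_2)^{1/2}, \tag{14}
$$

where $f_a$ is the largest eigenvalue of the spatial average of $\mathbf S_i\mathbf S_i^{\mathsf T}$ in replica $a$. It remains to bound $f_a$ away from one.

Consider the plaquettes with corners in $(3\mathbb Z)^d$. No bond joins two of them. Mark a plaquette if its couplings have negative product and moduli within $\eta$ of one, and all bonds leaving it have $|J|<\eta$. The marks are independent and have positive probability. Choose $\eta$ so that the energy of a marked plaquette, including the bonds leaving it, always lies within $0.1$ of $H_0=-\sum_b\operatorname{sgn}(J_b)c_b$.

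The minimum of $H_0$ is $-2\sqrt2$, while $H_0\ge-2$ for collinear spins. So there is an $s_*>0$ such that $H_0>-2.1$ on the set $X=\{\max_b|s_b|<s_*\}$. The set $Y=\{H_0<-2.5\}$ is disjoint from $X$ and has normalized volume $y>0$.

Whatever the temperature and the surrounding spins, the Boltzmann weight at any point of $Y$ exceeds that at any point of $X$. Thus $P(Y)\ge yP(X)$, and the plaquette lies outside $X$ with probability at least $y/2$.

Given the couplings and the remaining spins, the plaquettes are independent. By the law of large numbers, those that are marked and lie outside $X$ have density at least some $\rho>0$ depending only on $d$. On each of them, for every angle $\phi$,

$$
\sum_i\sin^2(\theta_i-\phi)\ge s_*^2/2,
$$

because $|s_b|\le|\sin(\theta_i-\phi)|+|\sin(\theta_j-\phi)|$. Hence $f_a\le1-\rho s_*^2/2\equiv q_*$. ∎

The constant $q_*$ obtained in this way is very close to one. If the spatial average of $e^{2\mathrm i\theta_j}$ vanishes, however, then $f_a=1/2$, and Eq. (14) lowers the threshold to $1/2$.

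Finite-size scaling studies normally assume that $\chi_{SG}/N\to Q_{SG}$. Under this assumption Theorem 1 holds with the weaker hypothesis $\liminf\chi_{CG}/N=0$. To see this, pass to a subsequence with $\chi_{CG}/N\to0$ and average Eq. (10) over the whole lattice. The lattice average of $\det q_{B+i}$ then tends to zero in mean square. The overlap $q_{\rm tot}$ of the whole lattice satisfies

$$
[\langle\|q_{B+i}-q_{\rm tot}\|^2\rangle]=[\langle\|q_B\|^2\rangle]-\chi_{SG}/N ,
$$

which vanishes under Lim. So $\det q=0$ as before, and (b) and (c) follow. In a non-collinear spin-glass phase $\chi_{CG}$ then grows in proportion to $N$.

## IV. Comparing the correlation lengths

Theorem 1 says nothing when the spin correlations decay as a power, and it leaves room for a collinear phase. We now give an inequality that covers both cases.

Let $\Lambda_R=\{i:|i|_\infty\le R\}$, and let $\langle\cdots\rangle_R$ be the thermal average with the spins outside $\Lambda_R$ held fixed. The point-to-set correlations are

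$$
\Phi_{SG}(R)=\big[\big\langle|\langle\mathbf S_0\rangle_R|^2\big\rangle\big],\qquad \Phi_{CG}(R)=\big[\big\langle\langle\kappa_0\rangle_R^2\big\rangle\big]. \tag{15}
$$

They are the overlaps at the origin of two replicas that share an equilibrium configuration outside $\Lambda_R$, and both are nonincreasing in $R$. Note that $\langle\kappa_0\rangle_R$ is unchanged by a rotation of the outer spins and is odd under a reflection. Thus $\Phi_{CG}$ measures the correlation between $\kappa_0$ and the handedness of the distant configuration.

Conditioning on the outer spins and using Cauchy–Schwarz gives

$$
[\langle\mathbf S_0\cdot\mathbf S_j\rangle^2]\le\Phi_{SG}(R)\qquad(j\notin\Lambda_R). \tag{16}
$$

**Theorem 2.** *For $d\ge2$, $T>0$ and $0<\delta<1$ there is a constant $C$ such that, for all $R\ge1$ and $L\ge4R+5$,*

$$
\Phi_{SG}(2R+1)\le C\,R^{2(d-1)}\,\Phi_{CG}(R)^{1-\delta}. \tag{17}
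$$

The proof needs a quantitative form of the analyticity argument in Lemma 2. We obtain it by polynomial extrapolation.

**Lemma 3.** *Let $h(t)=\sum_kh_kt^k$ take values in a Hilbert space, with $\|h_k\|\le4\beta^k/k!$. Define*

$$
\|h\|_+^2=\int_0^\infty\|h(t)\|^2e^{-2\beta t}\,d\gamma,\qquad \|h\|_*^2=\int_{-\infty}^\infty\|h(t)\|^2(1+t^2)e^{2\beta|t|}\,d\gamma .
$$

*Then $\|h\|_*\le C\|h\|_+^{1-\delta}$, with $C$ depending only on $\beta$ and $\delta$.*

*Proof.* Below, $K$ denotes constants depending only on $\beta$. Write $h=p+r$, where $p$ is the Taylor polynomial of degree $n-1$. We have $\|r(t)\|\le4(\beta|t|)^ne^{\beta|t|}/n!$ and $\int t^{4n}d\gamma\le(4n)^{2n}$. Cauchy–Schwarz and $n!\ge(n/e)^n$ give

$$
\|r\|_+\le\|r\|_*\le K^nn^{-n/2}.
$$

On $[0,\sqrt n]$ the weight in $\|\cdot\|_+$ has density at least $K^{-n}$. Expand $p$ in the Legendre polynomials of this interval, and use $|P_k(x)|\le(1+2|x|)^k$. For every real $t$ this gives

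$$
\|p(t)\|^2\le n^2\Big(3+\frac{4|t|}{\sqrt n}\Big)^{2n}\int_0^{\sqrt n}\|p(t')\|^2dt'\le K^ne^{8\sqrt n|t|/3}\,\|p\|_+^2 .
$$

Gaussian integration yields $\|p\|_*\le K^n\|p\|_+$. Combining the estimates,

$$
\|h\|_*\le K^n\big(\|h\|_++n^{-n/2}\big)\qquad(n\ge1).
$$

If $\|h\|_+=0$, let $n\to\infty$. Otherwise take the smallest $n$ with $n^{-n/2}\le\|h\|_+$. Since $n^{\delta n/2}$ grows faster than any exponential, and $\|h\|_+\le4$, this choice has $K^n\le C\|h\|_+^{-\delta}$. ∎

*Proof of Theorem 2.* Let $b_0$ be the bond that leaves the origin in the plaquette of $\kappa_0$, and define

$$
\Psi=\big[J_{b_0}^2\big\langle\langle s_{b_0}\rangle_R^2\big\rangle\big].
$$

We first bound $\Phi_{SG}$ by $\Psi$, and then $\Psi$ by $\Phi_{CG}$.

Put $m=\langle e^{\mathrm i\theta_0}\rangle_{2R+1}$ and $F=\operatorname{Im}(e^{\mathrm i\theta_0}\bar m)$. Let $D=\sum_{i\in\Lambda_{R+1}}\partial/\partial\theta_i$, which generates a common rotation of the spins in $\Lambda_{R+1}$. Integration by parts gives the Ward identity $\langle DF\rangle=\beta\langle F\,D\mathcal H\rangle$. Since $m$ depends only on spins outside $\Lambda_{2R+1}$, this reads

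$$
\langle|m|^2\rangle=\beta\sum_{b}J_b\langle Fs_b\rangle . \tag{18}
$$

The sum is over the $2d(2R+3)^{d-1}$ bonds $b=(i,j)$ with $i\in\Lambda_{R+1}$ and $j\notin\Lambda_{R+1}$.

For each such bond, the cube $i+\Lambda_R$ lies inside $\Lambda_{2R+1}$ and excludes the origin. Hence $F$ does not depend on the spins in that cube, and $s_b$ may be replaced by its conditional average there. Average Eq. (18) over the disorder, and use $|F|\le|m|$, Cauchy–Schwarz and the lattice symmetries. After dividing by $\Phi_{SG}^{1/2}$ and squaring, we obtain

$$
\Phi_{SG}(2R+1)\le4d^2\beta^2(2R+3)^{2(d-1)}\,\Psi . \tag{19}
$$

Now write $t=J_{b_0}$, and let a superscript $0$ denote thermal averages at $t=0$. Define

$$
h_\pm(t)=\Big\langle\Big(\pm s_{b_0}+\sum_{b\ne b_0}\operatorname{sgn}(J_b)s_b\Big)e^{\beta tc_{b_0}}\Big\rangle_R^0 ,
$$

where the sum covers the other three bonds of the plaquette. These are functions of the other couplings and the outer spins. We regard them as elements of the $L^2$ space with norm $[\langle|\cdot|^2\rangle^0]^{1/2}$. Their Taylor coefficients satisfy the hypothesis of Lemma 3.

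Let $Z_R=\langle e^{\beta tc_{b_0}}\rangle^0_R$ and $Z=\langle e^{\beta tc_{b_0}}\rangle^0$. Both lie between $e^{-\beta|t|}$ and $e^{\beta|t|}$. At coupling $t$, the outer spins have density $Z_R/Z$ relative to their law at $t=0$, and

$$
\langle\kappa_0\rangle_R=\frac{h_{\operatorname{sgn}t}(t)}{2\sqrt2\,Z_R},\qquad \langle s_{b_0}\rangle_R=\frac{h_+(t)-h_-(t)}{2Z_R}.
$$

With $\tilde h_-(t)=h_-(-t)$, it follows that

$$
8\Phi_{CG}(R)\ge\|h_+\|_+^2+\|\tilde h_-\|_+^2,\qquad 2\Psi\le\|h_+\|_*^2+\|\tilde h_-\|_*^2 .
$$

Lemma 3 gives $\Psi\le C\,\Phi_{CG}(R)^{1-\delta}$. Together with Eq. (19), this proves Eq. (17). ∎

For either correlation function, define a length $\xi$ by

$$
\xi^{-1}=\liminf_{R\to\infty}\Big(-\frac1R\ln\limsup_{L\to\infty}\Phi(R)\Big).
$$

Since $\delta$ is arbitrary, Theorem 2 shows that at every temperature

$$
\xi_{CG}\ge\tfrac12\,\xi_{SG}. \tag{20}
$$

By Eq. (16), the decay length of the ordinary spin-glass correlation function is also at most $2\xi_{CG}$. The factor of two matches the heuristic observation that, at short distances, the chirality behaves like the square of the spin [13].

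If each transition temperature is defined as the threshold above which the corresponding $\xi$ is finite, then $T_{SG}\le T_{CG}$ with no further assumption.

Equations (16) and (17) also constrain power laws. Suppose that in $d=3$ the infinite-volume spin-glass correlation is bounded below by a multiple of $r^{-(1+\eta_{SG})}$. Then for every $\epsilon>0$, $\Phi_{CG}(R)$ is bounded below by a multiple of $R^{-5-\eta_{SG}-\epsilon}$. If $Q_{SG}>0$, whether or not the order is collinear, the bound is a multiple of $R^{-4-\epsilon}$.

## V. Conclusions

Pixley and Young [5] observed, for $L\le24$, that spins and chiralities become correlated together. We have proved one direction of this statement in the thermodynamic limit of the same model. Non-collinear spin-glass order implies chiral-glass order, and ordered or critical spins imply an infinite chiral point-to-set length.

Theorem 1(c) also bears on the lower critical dimension. Suppose the spins order at low temperature, and the largest possible value of $|q_-|$ tends to one as $T\to0$, as is expected for a phase governed by a zero-temperature fixed point. Then the chiralities order at positive temperature too. In this sense their lower critical dimension cannot exceed that of the spins.

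Obuchi and Kawamura [6] discarded an extrapolation that placed $T_{CG}$ below $T_{SG}$. Our results give a reason for doing so: in the intervening range the system would have to be a collinear spin glass with $Q_N\ge Q_{SG}$. That possibility can be tested by measuring Eq. (6), which needs only the spin overlaps of three replicas.

We have not settled the whole problem. We do not prove that either transition occurs at positive temperature, or that chiral order implies spin order, so decoupling with $T_{SG}<T_{CG}$ remains possible. The lengths in Eq. (20) are point-to-set lengths, not the second-moment lengths of Refs. [4–6]. Finally, we have not excluded a collinear phase with overlap at most $q_*$. The proofs of Theorem 1(a,b) apply equally to Gaussian couplings with a large positive mean, where a collinear ferromagnet is expected, so removing this exception will need a further idea.
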